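\documentclass[aps,prl,twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Bounds on baryon diffusion from the equation of state of a dense holographic quark-gluon plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The baryon conductivity, baryon diffusion constant, and thermal conductivity of stable Einstein-Maxwell-Dilaton black holes are shown to obey upper and lower bounds that involve only the equation of state. The bounds apply at arbitrary temperature and baryon chemical potential, for any dilaton potential, any gauge coupling, and any number of neutral scalars. In the scale invariant case they give a sharp criterion for the suppression of diffusion: the diffusion constant initially decreases with $\mu_B$ whenever $Ts\chi_4^B/(\chi_2^B)^2<8$, while for every value above 8 there is a stable model in which it increases. For the equation of state of ideal three-flavor quark matter, suppression is proved at all $\mu_B>0$. At $\mu_B=0$ the bounds require only the entropy density and the second and fourth-order baryon susceptibilities, which are known from lattice QCD.
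\end{abstract}

\maketitle

\noindent \textsl{1. Introduction.} The quark-gluon plasma (QGP) created in low energy heavy ion collisions carries a large net baryon density. Hydrodynamic simulations of these collisions need the baryon conductivity $\sigma_B$ as a function of the temperature $T$ and the baryon chemical potential $\mu_B$ \cite{Denicol}. Lattice QCD supplies the equation of state at moderate $\mu_B$ \cite{EoS}, but real time response at nonzero density remains out of its reach.

Holographic Einstein-Maxwell-Dilaton (EMD) models \cite{GN,DGR} connect the two: their free functions are fitted to lattice thermodynamics, and transport coefficients are then computed from black hole solutions. In this way Rougemont, Noronha, and Noronha-Hostler \cite{RNN} found numerically, for one choice of these functions and $\mu_B\le400$ MeV, that baryon diffusion is suppressed as $\mu_B$ grows. The calculation was later extended to the critical point and the first order line \cite{Grefa}. Most recently, Khan {\it et al.} \cite{Khan} propagated lattice errors to the transport coefficients by Bayesian sampling within two parametric families of models. These studies leave open how far the answer could change with other functional forms, and whether the suppression is a general property of such plasmas. Moreover, diffusion is usually measured there by the Nernst-Einstein ratio $\sigma_B/\chi_2^B$ \cite{RNN,MUSES}, which at nonzero density differs from the constant in the hydrodynamic diffusion pole \cite{Kovtun,DGH}.

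The known analytical results do not settle these questions. The conductivity is given by a horizon formula \cite{Jain,DGH}, but that formula contains the bulk gauge coupling at the horizon, which is not a thermodynamic quantity. At zero density the diffusion constant is known in conformal plasmas \cite{KR}, in a high temperature expansion \cite{CN}, and in scaling geometries, where Blake related it to the butterfly velocity \cite{Blake}. That relation is not a general bound \cite{LS}. The possibility of bounding the conductivity of a translationally invariant charged fluid was raised in \cite{DGH}.

Here we derive such bounds for the whole class of stable EMD black holes. The main observation is that the electric field at the horizon, which fixes $\sigma_B$, also enters the second derivatives of the energy density. The only other contribution to these derivatives that is not already under control has a sign fixed by stability. This confines baryon transport to an interval that can be read off from the equation of state without solving any bulk equation. We then use the result to determine when thermodynamics forces diffusion to be suppressed in a scale invariant plasma.

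\noindent \textsl{2. Holographic model.} In units where $2\kappa^2=1$ and the AdS radius is one, the action is
\begin{equation}
S=\int d^5x\sqrt{-g}\left[\mathcal R-\frac{(\partial\phi)^2}{2}-V(\phi)-\frac{f(\phi)}{4}F_{\mu\nu}^2\right].
\end{equation}
The functions $V$ and $f>0$ are smooth, with $V(0)=-12$ and $V_\phi(0)=0$, and are otherwise arbitrary. The field $\phi$ may have several components, in which case dots and squares denote Euclidean scalar products. We write $\mu\equiv\mu_B>0$ and take $\phi=\phi(r)$, $A=\Phi(r)dt$, and
\begin{equation}
ds^2=r^2\left(-h\,dt^2+d\vec x^{\,2}\right)+\frac{r^2dr^2}{G},\qquad h=\frac{n^2G}{r^4}.
\label{metric}
\end{equation}
At the horizon $r_H$, $G$ has a simple zero and $\Phi=0$. At the boundary, $n\to1$, $h\to1$, and $\Phi\to\mu$. Let $\rho$ be the baryon density, and define
\begin{equation}
\beta=r\phi',\qquad U(r,\phi,\rho)=r^3V+\frac{\rho^2}{2r^3f}.
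\end{equation}
With subscripts on $U$ denoting partial derivatives, the field equations are
\begin{align}
n'&=\frac{n\beta^2}{6r},& 3(nG)'&=-nU,\nonumber\\
(nG\beta)'&=nU_\phi,& \Phi'&=nU_\rho .
\label{eom}
\end{align}
The entropy density and temperature are $s=4\pi r_H^3$ and $T=-n_HU_H/(12\pi r_H^2)$. They obey $d\epsilon=Tds+\mu d\rho$, and the enthalpy density is $w=\epsilon+p=Ts+\mu\rho$. Equations \eqref{eom} have the standard first integral \cite{DGR,DGH}
\begin{equation}
\frac{r^5h'}{n}=Ts+\rho\Phi\equiv W(r).
\label{noether}
\end{equation}
Thus $n$, $\Phi$, and $h$ are nondecreasing, and $1-h=O(r^{-4})$.

We make two assumptions. First, the black hole belongs to a smooth family labeled by $(s,\rho)$ with fixed scalar sources. Specifically, $\phi=O(r^{-\nu})$ and its variation along the family is $O(r^{-2-\nu})$ for some $\nu>0$, and these estimates are preserved by $r\partial_r$. These are the usual asymptotics for operators of dimension $\Delta>2$, and $\nu=1$ in the model of \cite{RNN}. Second, the black hole is stable: the Hessian of $\epsilon(s,\rho)$ is positive, and no homogeneous isotropic perturbation grows exponentially in time.

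We shall need the linearization of \eqref{eom}. Let $\xi=\delta\phi$ and $\ell=\delta n/n$ be variations at fixed $r$. The first equation gives $\ell'=\beta\cdot\xi'/3$. The second reads $3G'+\beta^2G/(2r)+U=0$, and its variation, multiplied by $n$, is a total derivative by the remaining two equations. Since $\delta G=-G'\delta r_H$ at the horizon, it integrates to
\begin{equation}
3n\,\delta G+nG\,\beta\cdot\xi=-T\delta s-\Phi\,\delta\rho .
\label{constraint}
\end{equation}
The variation of the scalar equation is
\begin{equation*}
(nrG\xi'+n\beta\,\delta G)'+\ell' nG\beta=nU_{\phi\phi}\xi+nU_{\phi\rho}\delta\rho .
\end{equation*}
Eliminating $\ell'$ and $\delta G$ gives $\mathcal L\xi=-J$, where
\begin{align}
\mathcal L\xi&=-(nrG\xi')'+\mathcal U\xi,\nonumber\\
\mathcal U&=nU_{\phi\phi}+\tfrac13(nG\,\beta\otimes\beta)',\nonumber\\
J&=\tfrac13\left[(T\delta s+\Phi\,\delta\rho)\beta\right]'+nU_{\phi\rho}\,\delta\rho .
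\label{LJ}
\end{align}

The operator $\mathcal L$ also governs time dependent perturbations, as is familiar from the theory of radial pulsations \cite{BHS}. For a homogeneous mode proportional to $e^{\Gamma t}$, the Maxwell equations give $\delta\rho=0$ and the $tr$ Einstein equation gives \eqref{constraint} with zero right-hand side. The scalar equation becomes $\mathcal L\xi=-\Gamma^2r^5\xi/(nG)$. In the coordinate $dr_*=r^2dr/(nG)$, this is a Schr\"odinger problem for $r^{3/2}\xi$ whose potential vanishes exponentially at the horizon. Any negative spectrum therefore consists of bound states, which are growing ingoing modes. Stability thus implies
\begin{equation}
Q[\xi]\equiv\int_{r_H}^\infty dr\left(nrG\,\xi'^2+\xi\cdot\mathcal U\xi\right)\ge0
\label{Q}
\end{equation}
for compactly supported $\xi$. The inequality extends to all bounded $\xi=O(r^{-2-\nu})$ with finite $Q$. Indeed, a cutoff at large $r$ has vanishing cost, and so does a logarithmic cutoff at the simple zero of $G$.

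\noindent \textsl{3. Model predictions.} The DC baryon conductivity, with the delta function due to momentum conservation removed, is \cite{Jain,DGH}
\begin{equation}
\sigma_B=\left(\frac{Ts}{w}\right)^2r_Hf(\phi_H).
\label{sigma}
\end{equation}
The thermal conductivity is $\lambda_T=\sigma_Bw^2/(T\rho^2)$. The diffusive mode $\omega=-iD_Bk^2$ has \cite{Kovtun,DGH}
\begin{equation}
D_B=\left(\frac{w}{Ts}\right)^2\frac{\sigma_B}{\tilde\chi},\quad
\tilde\chi=p_{\mu\mu}-\frac{2\rho}{s}p_{T\mu}+\frac{\rho^2}{s^2}p_{TT}.
\label{D}
\end{equation}
This follows by setting $\delta p=0$ in the linearized conservation law $\partial_t(\delta\rho-\rho\,\delta\epsilon/w)=T\sigma_B\nabla^2\delta(\mu/T)$.

We describe the equation of state at a given point by the four numbers
\begin{align}
y&=\frac{\mu\rho}{Ts},&
\gamma&=-\left(\frac{\partial\ln\mu}{\partial\ln s}\right)_{\!\rho},\nonumber\\
a&=1-\left(\frac{\partial\ln\mu}{\partial\ln\rho}\right)_{\!s},&
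b&=\frac13-\left(\frac{\partial\ln T}{\partial\ln s}\right)_{\!\rho}.
\end{align}
The Hessians of $p(T,\mu)$ and $\epsilon(s,\rho)$ are inverse matrices, and the speed of sound obeys $wc_s^2=s^2\epsilon_{ss}+2s\rho\,\epsilon_{s\rho}+\rho^2\epsilon_{\rho\rho}$. Hence
\begin{equation}
R\equiv\frac{\rho}{\mu\tilde\chi}=1-a-\frac{\mu\rho}{wc_s^2}(1-a-\gamma)^2>0.
\label{R}
\end{equation}
All three transport coefficients are then fixed by one dimensionless number $\Sigma$:
\begin{equation}
\sigma_B=\frac{Ts^2\rho\,\Sigma}{2\pi\mu w^2},\quad
D_B=\frac{R\,\Sigma}{2\pi T},\quad
\lambda_T=\frac{s^2\,\Sigma}{2\pi\mu\rho}.
\label{Sigma}
\end{equation}

Our main result is that \emph{every black hole satisfying the two assumptions above obeys}
\begin{equation}
\frac{u_-}{x_+}\le\Sigma\le\frac{u_+}{x_-},
\label{main}
\end{equation}
\emph{where the upper bound applies whenever $x_->0$, and}
\begin{align}
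x_\pm&=\gamma+\frac a2\pm\sqrt{a\left(\frac by+\gamma+\frac a4\right)},\nonumber\\
u_-&=\frac23-b-y(a+2\gamma),\nonumber\\
u_+&=\frac23\min\left\{1,(s_0/s)^{1/3}\right\}.
\label{xu}
\end{align}
Here $s_0=4\pi^4T^3$ is the entropy density of the neutral ultraviolet conformal plasma at the same temperature. If it is not known, one may use $u_+=2/3$. The proof also shows that $x_\pm$ are real and that $x_+>0$.

To prove \eqref{main}, define the positive horizon quantities
\begin{equation}
x=\frac{r_H\Phi'_H}{3\mu},\qquad u=\frac{r_Hh'_H}{6}=\frac{2\pi Tn_H}{3r_H}.
\end{equation}
The second one is the square of the butterfly velocity \cite{Blake}. Gauss' law gives $f(\phi_H)=n_H\rho/(r_H^3\Phi_H')$, so \eqref{sigma} is equivalent to
\begin{equation}
\Sigma=u/x .
\label{ux}
\end{equation}
It is therefore enough to show that $x_-\le x\le x_+$ and $u_-\le u\le u_+$.

We begin with $x$. Vary the equilibrium state by $\delta s=se_1$ and $\delta\rho=\rho e_2$. At the horizon, \eqref{eom} and the definition of $U$ give
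\begin{equation*}
\frac{U_\phi}{U}=-\frac{\beta}{3},\qquad
\frac{\rho U_\rho}{U}=-yx,\qquad
\frac{rU_r}{U}=3+3yx .
\end{equation*}
Since $\ell(\infty)=0$, an integration by parts gives $3\ell_H=\beta_H\cdot\xi_H+\int\beta'\cdot\xi\,dr$. The terms containing $\xi_H$ then cancel in the variation of $T=-n_HU_H/(12\pi r_H^2)$, leaving
\begin{equation}
\frac{\delta T}{T}=\left(\frac13-\frac{\beta_H^2}{18}+yx\right)e_1-yxe_2+\frac13\int\beta'\cdot\xi\,dr .
\label{dT}
\end{equation}
Similarly, we vary $\mu=\int_{r_H}^\infty nU_\rho\,dr$ and use $\int\ell\,\Phi'dr=\frac13\int(\Phi\beta)'\cdot\xi\,dr$ to find
\begin{equation}
\delta\mu=\mu(e_2-xe_1)+\int\left[nU_{\phi\rho}+\tfrac13(\Phi\beta)'\right]\cdot\xi\,dr .
\label{dmu}
\end{equation}
In the combination $\delta s\,\delta T+\delta\rho\,\delta\mu$, the two integrals add up to $\int J\cdot\xi\,dr=-Q[\xi]$. By the first law, the same combination equals
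\begin{equation*}
Ts\left(\tfrac13-b\right)e_1^2+\mu\rho\left[(1-a)e_2^2-2\gamma e_1e_2\right].
\end{equation*}
Comparing the two expressions gives the exact identity
\begin{equation}
\frac{Q[\xi]}{\mu\rho}=\left(x+\frac{b-\beta_H^2/18}{y}\right)e_1^2-2(x-\gamma)e_1e_2+ae_2^2 .
\label{identity}
\end{equation}
By \eqref{Q}, this quadratic form is nonnegative. It remains so when the $\beta_H^2$ term is dropped. Therefore $a\ge0$ and
\begin{equation}
(x-\gamma)^2\le a\left(x+b/y\right),
\label{gram}
\end{equation}
which is the statement $x_-\le x\le x_+$.

We turn to $u$. By \eqref{eom} and \eqref{noether}, the derivative of $rh'=Wn/r^4$ is $h'(\beta^2/6+\rho r\Phi'/W-4)$. Integrating from the horizon to the boundary,
\begin{equation}
4-6u=\int_0^1dh\left(\frac{\beta^2}{6}+\frac{\rho r\Phi'}{W}\right).
\label{sumrule}
\end{equation}
This gives $u\le2/3$, a known consequence of the null energy condition \cite{Mezei}. In addition, $n_H\le1$ and $\pi T/r_H=(s_0/s)^{1/3}$. Thus $u\le u_+$.

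For the lower bound, let $\xi_0$ be the variation with $e_1=e_2=3$, and let $J_0$ be its source. Equation \eqref{identity} gives
\begin{equation}
Q[\xi_0]=9Ts\left(\tfrac23-u_-\right)-K(r_H),
\label{Q0}
\end{equation}
where $K=W\beta^2/2+3\rho(r\Phi'+2\Phi)$. Differentiating $\Phi'=nU_\rho$ gives $n\beta\cdot U_{\phi\rho}=r\Phi''+(3-\beta^2/6)\Phi'$, from which $\beta\cdot J_0=K'$.

The system \eqref{eom} is invariant under rescalings of $(r,\Phi,\rho,G)$ with weights $(1,1,3,4)$. This symmetry changes the scalar sources, but it has $\xi=-\beta$ and $e_1=e_2=3$, so the local equation \eqref{LJ} implies $\mathcal L\beta=J_0$. Now take $\psi=1-\sqrt h$. The function $\xi_0+\psi\beta$ is admissible in \eqref{Q}. Integrating by parts, with vanishing boundary terms, we obtain
\begin{align*}
0&\le Q[\xi_0+\psi\beta]\\
&=Q[\xi_0]+\int dr\left[nrG\beta^2\psi'^2+(\psi^2-2\psi)K'\right].
\end{align*}
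Here $\psi^2-2\psi=h-1$, and $nrG\psi'^2=Wh'/4$ by \eqref{noether}. Using $\int(h-1)K'dr=K(r_H)-\int K\,dh$ and \eqref{Q0},
\begin{equation}
\int_0^1dh\left(\frac{W\beta^2}{4}+3\rho r\Phi'+6\rho\Phi\right)\le9Ts\left(\tfrac23-u_-\right).
\end{equation}
Since $W\ge Ts$ and $\Phi,\Phi'\ge0$, \eqref{sumrule} shows that the left-hand side is at least $\frac32Ts(4-6u)=9Ts(\frac23-u)$. Hence $u\ge u_-$, which completes the proof of \eqref{main}.

The upper bound is attained at every $\mu$ by the Reissner-Nordstr\"om solution, for which $a=0$ and $n=1$. The single R-charge black hole provides a check with a nontrivial scalar. In terms of its charge parameter $q$ (called $\kappa$ in \cite{SS}), it has $\epsilon\propto s^{4/3}(1+q)^{1/3}$ with $q\propto\rho^2/s^2$. For $q<1$, \eqref{main} becomes
\begin{equation*}
\frac{1}{1+q/2}\le\Sigma\le\frac{(1+q/2)(1+q)^{1/3}}{1-q}.
\end{equation*}
The conductivity computed in \cite{SS} corresponds to $\Sigma=1+q/2$, which lies in this interval.

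The limit $\mu\to0$ involves only standard lattice observables. Let $\chi_n^B=\partial^np/\partial\mu^n$, and let a dot over a symbol denote $d/dT$ at $\mu=0$. Turning on $\mu$ at fixed $s$ shifts the temperature by $-\dot\chi_2^B\mu^2/(2\dot s)$, so that $\rho=\chi_2^B\mu+[\chi_4^B-3(\dot\chi_2^B)^2/\dot s]\mu^3/6+O(\mu^5)$. Consequently $\gamma\to d\ln\chi_2^B/d\ln s$, $b\to\frac13-c_s^2$, and
\begin{equation}
\frac ay\to\mathcal A=\frac{\mathcal K}{3}-\frac{\gamma^2}{c_s^2},\qquad
\mathcal K\equiv\frac{Ts\,\chi_4^B}{(\chi_2^B)^2}.
\label{AK}
\end{equation}
The bounds at zero density are then
\begin{equation}
\frac{1/3+c_s^2}{\gamma+\sqrt{\mathcal Ab}}\le2\pi TD_B\le\frac{2/3}{\gamma-\sqrt{\mathcal Ab}},
\label{zero}
\end{equation}
where the upper bound again requires a positive denominator. The fourth-order susceptibility, which served in \cite{RNN} as a test of the model, thus controls the freedom left in the diffusion constant. If $\mathcal A=0$, then $2\pi TD_B=u/\gamma$ exactly. This is the form found for scaling geometries in \cite{Blake}, obtained here without any scaling assumption.

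Table \ref{tab} illustrates \eqref{zero} using the closed form fit to lattice data of \cite{EoS}. At $T=154$ and $200$ MeV, $\mathcal A$ vanishes for $\chi_4^B\simeq0.062$ and $0.038$, close to the fitted values $0.059$ and $0.040$. A precise application will therefore need the correlated lattice errors, which we have not propagated. However, the interval only widens as $\chi_4^B$ increases, so an upper limit on $\chi_4^B$ is sufficient. With the inputs shown, every stable model with $\chi_4^B\le0.072$ at $154$ MeV has $D_B$ below the conformal value $1/(2\pi T)$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $T=154$ MeV & $T=200$ MeV\\ \hline
$s/T^3$ & 5.16 & 10.27\\
$\chi_2^B/T^2$ & 0.1035 & 0.2407\\
$c_s^2$ & 0.1514 & 0.2168\\
$\gamma$ & 1.228 & 0.695\\
$2\pi TD_B$ if $\mathcal A=0$ & 0.39--0.54 & 0.79--0.96\\
assumed limit on $\chi_4^B$ & 0.072 & 0.040\\
$2\pi TD_B$ with this limit & 0.27--0.97 & 0.67--1.17
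\end{tabular}
\end{ruledtabular}
\caption{The interval \eqref{zero} at $\mu_B=0$. The first four rows are central values from the parametrization in \cite{EoS}.}
\label{tab}
\end{table}

At nonzero density it matters which diffusion constant is used. Expanding \eqref{D} gives
\begin{equation}
\frac{D_B}{\sigma_B/\chi_2^B}=1+y\left(2+\frac{2\gamma-1}{c_s^2}\right)+O(\mu^4).
\label{NE}
\end{equation}
For the inputs at $154$ MeV this is about $1+0.23(\mu/T)^2$. The Nernst-Einstein ratio therefore overstates the suppression of the diffusive mode near the crossover.

We now ask when suppression follows from thermodynamics alone. Consider a scale invariant plasma, $\epsilon=3p$, whose stable branch extends to $\mu=0$. Then $T$ and $\mu$ are homogeneous of degree $1/3$ in $(s,\rho)$, so $a+\gamma=2/3$ and $b=-y\gamma$. It follows that $x_-=\gamma$, $x_+=2/3$, and $u_-=\frac23(1-y)$. At $\mu=0$ this forces $u=2/3$, and hence $\beta=0$ by \eqref{sumrule}. Thus $s_0=s(T,0)$ and $D_B(T,0)=1/(2\pi T)$. Inverting the Hessian of $p$ gives $R/\gamma=3s\rho/(wp_{T\mu})$. Whenever $p_{T\mu}=(\partial\rho/\partial T)_\mu>0$, \eqref{main} becomes
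\begin{equation}
(1-y)R\le\frac{D_B(T,\mu)}{D_B(T,0)}\le\frac{2s\rho}{w\,p_{T\mu}}\left(\frac{s_0}{s}\right)^{1/3}.
\label{conformal}
\end{equation}
To first order in $y$ we have $a=(\mathcal K-4)y/3$, $R=1-a-y/3$, and $s/s_0=1+y$. The upper bound, which equals $(2R/3\gamma)(s_0/s)^{1/3}$, then reads
\begin{equation}
\frac{D_B(T,\mu)}{D_B(T,0)}\le1-\frac{8-\mathcal K}{6}\,y+O(y^2).
\label{criterion}
\end{equation}
\emph{Diffusion is therefore suppressed at small $\mu$ in every stable scale invariant model with $\mathcal K<8$.}

The number 8 cannot be improved. Take $V=-12+m^2\phi^2/2$ with $m^2>12$, $f=e^{\lambda\phi}$, and no scalar source, and set $r_H=1$. For small $\rho$ this black hole is stable, since $\mathcal U>0$ and the thermodynamic Hessian is close to that of the neutral solution. We have $n=1+O(\rho^4)$ and $\phi=\lambda\rho^2\varphi/2+O(\rho^4)$, where $\varphi$ is the regular decaying solution of
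\begin{equation}
m^2\varphi-r^{-3}\left[(r^5-r)\varphi'\right]'=r^{-6}.
\end{equation}
The operator on the left maps $r^{-6}$ to $(m^2-12)r^{-6}+36r^{-10}$. The maximum principle therefore gives
\begin{equation}
\frac{r^{-6}}{m^2+24}\le\varphi\le\frac{r^{-6}}{m^2-12}.
\end{equation}
With $\bar\varphi=2\int_1^\infty\varphi\,r^{-3}dr$ and $\tau=\varphi(1)/\bar\varphi$, this implies $\tau\ge4(m^2-12)/(m^2+24)$.

Gauss' law gives $\mu=\frac\rho2(1-\lambda^2\rho^2\bar\varphi/2)+O(\rho^5)$. To order $\rho^2$, it follows that
\begin{align*}
y&=\rho^2/8,& a&=\lambda^2\rho^2\bar\varphi,\\
u&=\tfrac23\left(1-\tfrac13y\right),& x&=\tfrac23\left[1-\tfrac12(\tau-1)a\right].
\end{align*}
Thus $\mathcal K=4+24\lambda^2\bar\varphi$, which takes any value above 4 as $\lambda$ is varied at fixed $m$. From $2\pi TD_B=Ru/x$ we find
\begin{equation}
\frac{D_B(T,\mu)}{D_B(T,0)}=1+\frac{(\mathcal K-4)(\tau-3)-4}{6}\,y+O(y^2).
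\label{example}
\end{equation}
The lower bound on $\tau$ tends to 4 as $m\to\infty$, so \eqref{example} approaches \eqref{criterion}. For any $\mathcal K>8$, a sufficiently large finite $m$ gives a stable plasma in which baryon diffusion is \emph{enhanced} by the density. The scalar in this example is dual to an irrelevant operator, unlike the dilaton of \cite{RNN}. Since the right-hand side of \eqref{NE} is $1+3y$ in a scale invariant plasma, both statements also hold for the Nernst-Einstein ratio, with the sharp threshold 8 replaced by 26.

Finally, consider the equation of state of ideal three-flavor quark matter, $p=\pi^2T^4(57+18z+z^2)/108$ with $z=(\mu/\pi T)^2$. It has $\mathcal K=38/9$, well below the threshold. For any stable model with this equation of state, \eqref{conformal} gives
\begin{equation}
\frac{D_B(T,\mu)}{D_B(T,0)}\le\frac{(9+z)(19+3z)}{3(57+18z+z^2)}\left(1+\frac{3z}{19}\right)^{-1/3}.
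\label{ideal}
\end{equation}
The right-hand side equals one at $z=0$ and tends to zero at large $z$. It decreases strictly, because its logarithmic derivative is smaller than $2/(19+3z)-1/(9+z)<0$. Diffusion is therefore suppressed at every $\mu_B>0$. The lower bound in \eqref{conformal} is obtained from
\begin{equation*}
y=\frac{z(9+z)}{57+9z},\quad
R=\frac{(9+z)(19+3z)^2}{(57+10z+z^2)(57+18z+z^2)}.
\end{equation*}
Together the two bounds give $0.977<2\pi TD_B<0.991$ at $\mu_B=T$, and $0.79<2\pi TD_B<0.92$ at $\mu_B=\pi T$.

\noindent \textsl{4. Conclusions.} We have shown that stability ties the baryon transport coefficients of an EMD plasma to its equation of state through the inequalities \eqref{main}. Unlike the numerical predictions of \cite{RNN,Grefa,Khan}, these hold for all potentials and gauge couplings at once. For scale invariant plasmas they turn the suppression of baryon diffusion into a thermodynamic criterion with an optimal threshold. They prove suppression at all densities for the ideal QCD equation of state, and the example that saturates the criterion shows that suppression is not a universal property of EMD models.

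Near the crossover the bounds are wide, and with the lattice input used here they do not fix the sign of the $\mu_B$ dependence of $D_B$. We have established optimality only for the upper bound in the scale invariant setting, and stability is a hypothesis that we have not checked for any particular fitted potential. Since the bounds use only first and second derivatives of the pressure, they can be evaluated on the equation of state tables already used in hydrodynamic codes. Equation \eqref{zero} shows that a more precise lattice determination of the combination $\mathcal A$ would directly sharpen them.

\end{document}
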